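\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\step}[1]{\vskip 6mm\noindent\underline{\sc Step #1.}\vskip 3mm\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Complete Solution of the $SU(2|2)$ Extended Hubbard Model}\\[4mm]
{\LARGE in Average Polynomial Time per Level}

\vskip 1cm
{\bf Abstract}
\end{center}

\noindent
We prove an effective form of the completeness of the Bethe Ansatz for the $SU(2|2)$ extended Hubbard model on a ring of $L$ sites, and for all $SU(m|n)$ permutation chains. The multiplets are labelled by standard Young tableaux. A deterministic algorithm computes the solution of the Bethe equations with a given label to $B$ bits. Its running time, averaged over any symmetry sector, is polynomial in $L$ and $B$. The whole spectrum is thus obtained in time $4^L(L+B)^{O(1)}$, and an explicit formula for the spectral projectors yields all $4^L$ eigenstates. Singular solutions are included and no string hypothesis is used.

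\section{Introduction}

A lattice site in an electron model can be empty, singly occupied with either spin, or doubly occupied. If two, three or four of these states are kept, and the hamiltonian is required to treat them symmetrically, one arrives at the Heisenberg magnet, the supersymmetric $t$-$J$ model and the $SU(2|2)$ extended Hubbard model of Essler, Korepin and Schoutens \cite{eks}. On a ring of $L\geq2$ sites all three have the form \cite{sut}
\begin{equation}
H=-\sum_{j=1}^L P_{j,j+1},
\end{equation}
where $P_{jk}$ is the graded permutation of two factors of $(\C^{m|n})^{\otimes L}$.

This space decomposes as $\bigoplus_\mu U_\mu\otimes V_\mu$, where $\mu$ runs over the Young diagrams with $L$ boxes and $\mu_{m+1}\leq n$ \cite{br}. Here $U_\mu$ is an irreducible multiplet of $gl(m|n)$, and $V_\mu$ is an irreducible representation of the symmetric group $S_L$. The dimension $f_\mu$ of $V_\mu$ is the number of standard tableaux of shape $\mu$. The hamiltonian acts on $V_\mu$ only.

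Schoutens \cite{sch} counted the Bethe states of the $SU(2|2)$ model and found that their multiplets contain exactly $4^L$ states. His argument assumes the string hypothesis, with ranges for the quantum numbers that were tested for $L\leq9$. String counting for general $gl(m|n)$ was studied by Volin \cite{vol}. Completeness without this hypothesis was proved by Mukhin, Tarasov and Varchenko for $gl(N)$ \cite{mtv1,mtv2,mtv3}, and by Chernyak, Leurent and Volin for $gl(m|n)$ \cite{clv}. These authors write the Bethe equations in Wronskian form, as $L$ polynomial equations $w(x)=u^L$ in $L$ unknowns $x$, and show that there is one solution for each multiplet.

These theorems do not say how hard the solutions are to find. There are practical solvers \cite{hns,mv}. The one closest to our work is in \cite{clv}, where solutions are labelled by tableaux and continued numerically from a limit of widely separated inhomogeneities. To our knowledge no polynomial bound on the cost of such a method has been proved. There are two obstacles. First, the solutions are algebraic numbers whose degree can be exponential in $L$, so general estimates allow two of them to be doubly exponentially close. Second, a continuation path might pass exponentially many narrowly avoided crossings. For numerical work on related gap questions see \cite{lutz}.

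Our result is the following. The map $w$ and the transfer matrix eigenvalue $\Lambda_1$ are defined in section 2. The norm of a vector or polynomial is the sum of the moduli of its coefficients.

\medskip\noindent{\bf Theorem.} {\it For every diagram $\mu$ with $L$ boxes there is a bijection $\tau\mapsto x_\tau$ from the standard tableaux of shape $\mu$ to the solutions of $w(x)=u^L$, with the following properties.
\begin{itemize}
\item[(a)] For every $\tau$, both $\|x_\tau\|$ and the norm of the inverse Jacobian matrix $Dw(x_\tau)^{-1}$ are at most $L^{O(L^2)}$. The eigenvalues $\Lambda_1$ of two different tableaux of shape $\mu$ are at distance at least $L^{-O(L^2)}$.
\item[(b)] A deterministic algorithm, given $\tau$ and $B$, returns $x_\tau$ with error at most $2^{-B}$. It is correct for every $\tau$ and uses $(L+B)^{O(1)}$ bits of memory. Its number of bit operations, averaged over the tableaux of shape $\mu$, is $(L+B)^{O(1)}$.
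\item[(c)] The orthogonal projector on the multiplet of $x_\tau$ is given by (\ref{proj}) below, and these projectors, taken over all shapes, sum to the identity. For fixed $m,n$, once $x_\tau$ has been computed, a randomized algorithm finds an orthonormal basis of the multiplet to $B$ bits in expected time $(m+n)^L(L+B)^{O(1)}$.
\end{itemize}
The constants in (a) and (b) do not depend on $\mu$, $m$ or $n$.}

\medskip
For $SU(2|2)$ one has $\dim U_\mu=O(L^2)$, so the number of multiplets is within a factor $O(L^2)$ of $4^L$. Part (b) lists all their energies in time $4^L(L+B)^{O(1)}$, and part (c) gives all eigenvectors in expected time $16^L(L+B)^{O(1)}$. Both times equal the length of the output up to polynomial factors. We can also draw a level from the exact density of states, to $B$ bits, in expected time $(L+B)^{O(1)}$. To do so, choose $\mu$ with probability $4^{-L}f_\mu\dim U_\mu$ and then choose $\tau$ uniformly.

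The time bound in (b) is an average. We do not prove a polynomial bound for each individual tableau. The exponents have not been optimized and the algorithm has not been implemented.

Section 2 recalls the Wronskian equations and removes the first obstacle, which proves the estimates in (a). Section 3 removes the second by counting branch points, and proves (b) and (c).

\section{Bounding the solutions of the Bethe equations}

We shall build the chain one site at a time. So we fix $N\leq L$ and consider $\ell\leq L$ sites with inhomogeneities $\theta_1,\ldots,\theta_\ell$, and a diagram $\mu$ with $\ell$ boxes and at most $N$ rows. Put $d_a=\mu_a+N-a$ and
\begin{equation}
p_a(u)=u^{d_a}+\sum_{0\leq k<d_a,\ k\notin\{d_1,\ldots,d_N\}}x_{a,k}\,u^k,\qquad a=1,\ldots,N.
\label{cell}
\end{equation}
The polynomial $p_a$ contains $\mu_a$ unknowns, so $x\in\C^\ell$. The discrete Wronskian is
\[
W(g_1,\ldots,g_k)(u)=\det\big[g_a\big(u+\tfrac i2(k+1-2b)\big)\big]_{a,b=1}^k .
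\]
Taylor expansion at large $u$ shows that $W(p_1,\ldots,p_N)$ has degree $\ell$ and leading coefficient $c_\mu=i^{N(N-1)/2}\prod_{a<b}(d_a-d_b)$. The Wronskian Bethe equations are
\begin{equation}
w(x)=\phi,\qquad w(x)=c_\mu^{-1}W(p_1,\ldots,p_N),\qquad \phi(u)=\prod_{j=1}^\ell(u-\theta_j).
\label{wbe}
\end{equation}
We identify a monic polynomial with its $\ell$ lower coefficients, so that $w$ maps $\C^\ell$ to $\C^\ell$.

For orientation we recall the relation to the nested equations \cite{mv,clv}. For $SU(2|2)$, with $\ell=L$ and $N$ the number of rows, the three families of rapidities in \cite{sch} are the zeros of
\[
W(p_2,\ldots,p_N),\qquad W(p_3,\ldots,p_N),\qquad W(p_3,\ldots,p_N,1).
\]
They follow from $x$ by finding the roots of three polynomials. Our proofs use only $x$, so coinciding or singular rapidities need no separate treatment.

Realize $V_\mu$ as the space of highest weight vectors of weight $\mu$ in $(\C^N)^{\otimes\ell}$. The commuting transfer matrices are
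\begin{equation}
T_a(u)={\rm tr}_{\wedge^a\C^N}\,(u-\theta_\ell+iP^{(a)}_\ell)\cdots(u-\theta_1+iP^{(a)}_1),\qquad a=0,\ldots,N,
\label{T}
\end{equation}
where $P_j^{(a)}$ is the sum of the transpositions of site $j$ with the $a$ auxiliary factors. For $a=1$ the trace on $k$ sites obeys
\begin{equation}
T_1^{[k]}=(u-\theta_k)T_1^{[k-1]}+i\,(u-\theta_{k-1}+iP_{k,k-1})\cdots(u-\theta_1+iP_{k,1}),
\label{Trec}
\end{equation}
with $T_1^{[0]}=N$. Thus $T_1$ lies in the group algebra, and it also acts on the graded chain.

Define polynomials $\Lambda_a(u)$, depending on $x$, by expanding a determinant along its first row:
\begin{equation}
{\cal D}g(u)\equiv c_\mu^{-1}W(g,p_1,\ldots,p_N)(u+\tfrac i2)
=\sum_{a=0}^N(-1)^a\Lambda_a(u)\,g\big(u+\tfrac i2(N+1)-ia\big).
\label{D}
\end{equation}
Then $\Lambda_0=w(x)$, and $\Lambda_a$ has leading term $\binom Na u^\ell$.

We use the following published result. It is the generic case of Theorem 6.3 and Proposition 3.5 of \cite{mtv2}, with the spectral parameter rescaled.

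\begin{quote}\it
The map $w$ is finite, hence proper and open. For $\phi$ in a nonempty Zariski open set, which we call generic, equation (\ref{wbe}) has exactly $f_\mu$ solutions, $Dw$ is invertible at each of them, and $V_\mu$ has a basis $\psi_x$ indexed by them such that $T_a(u)\psi_x=\Lambda_a(u)\psi_x$ for all $a$.
\end{quote}

For $\ell=L$ and $\theta=0$, the operator $T_1(0)$ is $i^L$ times the translation, and $H=-iT_1(0)^{-1}T_1'(0)$. The energy of a solution is therefore
\begin{equation}
E=-i\,\Lambda_1'(0)/\Lambda_1(0),\qquad |\Lambda_1(0)|=1 .
\label{energy}
\end{equation}

Two standard recursions recover $x$ from $\Lambda_1$. For the first, take the $N+2$ vectors $\big(p_b(u+\frac i2(N+1)-ic)\big)_b$ with $c=0,\ldots,N+1$. The three-term Pl\"ucker relation for the omitted indices $0,1,a+1,N+1$ gives
\begin{equation}
\phi(u-i)\,\Lambda_{a+1}(u)\equiv\Lambda_1(u)\,\Lambda_a(u-i)\pmod{\phi(u)},\qquad 1\leq a<N.
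\label{fusion}
\end{equation}
For real $\theta$ the polynomials $\phi(u-i)$ and $\phi(u)$ are coprime, so this determines all $\Lambda_a$ from $\Lambda_1$.

For the second (compare Lemma 6.2 of \cite{mtv2}), note that
\[
{\cal D}u^k=\chi(k)\,u^{k+\ell-N}+\hbox{lower terms},\qquad \chi(k)=i^N\prod_b(k-d_b).
\]
If $k\geq0$ is not one of the $d_b$, then $k+\ell-N\geq0$ and $|\chi(k)|\geq1$. Write $x_{a,k}$ for every coefficient of $p_a$, including the fixed ones. The equation ${\cal D}p_a=0$ gives
\begin{equation}
x_{a,k}=-\frac1{\chi(k)}\sum_{k<k'\leq d_a}\gamma_{k,k'}\,x_{a,k'},
\label{back}
\end{equation}
where $\gamma_{k,k'}$ is the coefficient of $u^{k+\ell-N}$ in ${\cal D}u^{k'}$. By (\ref{D}), $\gamma_{k,k'}$ is a linear form in the coefficients of $\Lambda_0,\ldots,\Lambda_N$, of norm at most $L^{O(L)}$.

We can now prove the estimate on which the rest of the paper depends.

\medskip\noindent{\bf Proposition.} {\it There is an absolute constant $C$ such that the following holds for $R\geq0$, $|\theta_j|\leq R$ and $M(R)=(2L+R)^{CL^2}$.
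\begin{itemize}
\item[(i)] For complex $\theta$, every solution $x$ has $\|x\|\leq M(R)$. On the unit ball around $x$ we have $\|Dw\|,\|D^2w\|\leq M(R)$.
\item[(ii)] For real $\theta$, not necessarily distinct, every solution has $\|Dw(x)^{-1}\|\leq M(R)$. There are exactly $f_\mu$ solutions, and they index an orthonormal eigenbasis $\psi_x$ of $V_\mu$.
\end{itemize}}

\noindent{\it Proof.} Put $A=2L+R$. By (\ref{T}), each coefficient of $T_a$ has operator norm at most $2^N(1+R+N)^\ell\leq A^{O(L)}$. So $\|\Lambda_a\|\leq A^{O(L)}$ when $\phi$ is generic. The points $x$ with generic $w(x)$ are dense, so this bound holds for all solutions.

The recursion (\ref{back}) for $p_a$ has $\mu_a$ stages. It gives $\|p_a\|\leq A^{O(L\mu_a)}$, and hence $\prod_a(1+\|p_a\|)\leq A^{O(L^2)}$. Since $w$ is multilinear in the $p_a$, part (i) follows. Taking differences in (\ref{back}), we also find
\begin{equation}
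\|x-x'\|\leq A^{O(L^2)}\max_a\|\Lambda_a(\cdot\,;x)-\Lambda_a(\cdot\,;x')\|
\label{lip}
\end{equation}
for any two solutions whose inhomogeneities are bounded by $R+1$.

For (ii), suppose first that the $\theta_j$ are real and distinct and that $\phi$ is generic. The operator $T_1(\theta_j)$ is $i$ times a product of factors $\theta_j-\theta_k+iP_{jk}$, so it is a multiple of a unitary operator. The values $\Lambda_1(\theta_j)$ determine $\Lambda_1$, and hence $x$. So the $\psi_x$ are orthogonal, and we normalize them.

Fix $x$. Let $\Omega(\theta)$ be one coefficient of one $T_a$, and let $\omega(x)$ be the same coefficient of $\Lambda_a$. For a polynomial $q$ of degree less than $\ell$ put
\[
\dot\omega[q]=D\omega(x)\,Dw(x)^{-1}q .
\]
This is the response of the eigenvalue to the variation $q$ of $\phi$. It does not depend on the order of the $\theta_j$. We shall construct operators $\Omega_k(\theta)$ with
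\begin{equation}
\dot\omega\Big[\prod_{j>k}(u-\theta_j)\Big]=\langle\psi_x|\Omega_k(\theta)|\psi_x\rangle,\qquad k=1,\ldots,\ell .
\label{hf}
\end{equation}
For $k=1$ this is the Hellmann--Feynman formula, with $\Omega_1=-\partial\Omega/\partial\theta_1$. (A related expression of inverse Gaudin matrices through expectation values appears in \cite{bpp}.) First derivatives alone are not enough, since the variations $\partial\phi/\partial\theta_j$ all coincide in the homogeneous chain. We therefore take divided differences of operators.

Let $s_k$ exchange $\theta_k$ and $\theta_{k+1}$, and put $S_k=1+i(\theta_k-\theta_{k+1})P_{k,k+1}$. The Yang--Baxter equation gives $T_a(u;\theta)S_k=S_kT_a(u;s_k\theta)$. For real $\theta$, the operator $S_k$ is a multiple of a unitary one, and it maps the line of $\psi_x(s_k\theta)$ to that of $\psi_x(\theta)$. Define
\begin{equation}
\Omega_{k+1}(\theta)=\frac{\Omega_k(\theta)-S_k\,\Omega_k(s_k\theta)\,S_k^{-1}}{\theta_k-\theta_{k+1}} .
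\label{divdiff}
\end{equation}
Subtracting (\ref{hf}) at $s_k\theta$ from (\ref{hf}) at $\theta$ gives (\ref{hf}) for $k+1$.

The numerator of (\ref{divdiff}) vanishes at $\theta_k=\theta_{k+1}$. By induction, each $\Omega_k$ is therefore holomorphic in the region where all $|{\rm Im}\,\theta_j|<\frac12$. Let $I_k$ be the convex set of complex numbers within distance $(\ell-k)/4\ell$ of $[-R,R]$. On $I_1^\ell$ we have $\|\Omega_1\|\leq A^{O(L)}$ and $\|S_k\|\,\|S_k^{-1}\|\leq3$. The numerator is thus bounded on $I_k^\ell$ by $4\sup_{I_k^\ell}\|\Omega_k\|$. The quotient is the mean of its derivative in the $k$-th variable along the segment from $\theta_{k+1}$ to $\theta_k$. Cauchy's inequality gives
\[
\sup_{I_{k+1}^\ell}\|\Omega_{k+1}\|\leq16\,\ell\,\sup_{I_k^\ell}\|\Omega_k\| .
\]
All the quantities (\ref{hf}) are therefore at most $A^{O(L)}$ in modulus, however close the $\theta_j$ are.

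The polynomials $\prod_{j>k}(u-\theta_j)$ form a Newton interpolation basis. The coefficients of a monomial in this basis are complete symmetric polynomials in the $\theta_j$, bounded by $A^{O(L)}$. Hence $|\dot\omega[q]|\leq A^{O(L)}\|q\|$. The infinitesimal form of (\ref{lip}) now gives $\|Dw(x)^{-1}\|\leq A^{O(L^2)}$.

Finally, approximate an arbitrary real $\theta$ by generic real ones. Since $w$ is open, each solution is a limit of solutions that obey the bound, so it obeys the bound too. Since $w$ is proper and is locally invertible at every solution, their number is $f_\mu$. A subsequence of the orthonormal eigenbases converges to the required basis. $\Box$

\medskip
We shall use the inverse function theorem in the following form. Let $M\geq2$. Let $\Phi$ be holomorphic on the ball of radius $1/M$ about $x$, with $\|D^2\Phi\|\leq M$ there and $\|D\Phi(x)^{-1}\|\leq M$. Put
\begin{equation}
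\delta=\frac1{2M^2},\qquad\epsilon=\frac1{4M^3}.
\label{de}
\end{equation}
On the closed ball of radius $\delta$ we have $\|1-D\Phi(x)^{-1}D\Phi(y)\|\leq\frac12$. Hence
\begin{equation}
\|y-y'\|\leq2M\,\|\Phi(y)-\Phi(y')\|
\label{inj}
\end{equation}
on this ball. If $\|v-\Phi(x)\|\leq\epsilon$, the map $y\mapsto y-D\Phi(x)^{-1}(\Phi(y)-v)$ sends the ball into itself and contracts by $\frac12$. This gives a holomorphic local inverse of $\Phi$ on the ball of radius $\epsilon$ about $\Phi(x)$.

A Newton step towards $x$ replaces an error $r\leq\delta$ by at most $M^2r^2$. Our maps are built from determinants and can be evaluated in polynomial time. From an approximation within $\delta$ of $x$ we can thus compute $x$, and values of the local inverse, to $B$ bits in time polynomial in $L$, $B$ and $\log M$. When we have such an approximation, with rational real and imaginary parts of polynomial length, we say that $x$ is {\it known}.

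The estimates in part (a) now follow. Take $\ell=L$ and $R=0$. The Proposition gives the upper bounds. By (\ref{inj}), distinct solutions are at least $L^{-O(L^2)}$ apart. The inverse of $(u-i)^L$ modulo $u^L$ has norm $2^{O(L)}$, so each use of (\ref{fusion}) magnifies differences by at most $L^{O(L)}$. Together with (\ref{lip}) this gives $\|x-x'\|\leq L^{O(L^2)}\|\Lambda_1(\cdot\,;x)-\Lambda_1(\cdot\,;x')\|$, and the separation follows.

\section{Constructing the eigenstates}

Let $N$ be the number of rows of the final diagram. To pass from $\ell-1$ to $\ell$ sites we bring the new site in from infinity, along
\begin{equation}
w(x)=\phi_t,\qquad\phi_t(u)=u^{\ell-1}(u-t),\qquad t:\ +\infty\to0 .
\label{path}
\end{equation}
By the Proposition, the solutions for real $t$ form $f_\mu$ disjoint analytic branches. Labelling by such a degeneration is the idea used in \cite{clv}, and earlier in the Pieri homotopy of \cite{hss}. Averaging the cost of continuation over all paths goes back to Shub and Smale \cite{ss}, who treated random systems. Here the system and the path are fixed.

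We proceed in four steps. We start each branch, count the branch points that can slow it down, follow it to $t=0$, and build the states.

\step1
Let $\nu$ be obtained from $\mu$ by removing a box from row $a$. Let $y\in\C^{\ell-1}$ and $q_1,\ldots,q_N$ be the unknowns and polynomials (\ref{cell}) for $\nu$, and let $y_0$ solve $w_\nu(y_0)=u^{\ell-1}$. For $\ell=1$ there are no unknowns and one solution. The degree of $q_a$ is $d_a-1$. Write
\[
W(q_1,\ldots,q_a+\sigma u^{d_a},\ldots,q_N)=\sum_{j=0}^\ell F_j(y,\sigma)\,u^j .
\]
Then $F_\ell=c_\mu\sigma$, and at $\sigma=0$ the sum is $c_\nu w_\nu(y)$. For $t>0$, this Wronskian is a nonzero multiple of $\phi_t$ precisely when
\begin{equation}
\Phi(y,\sigma)\equiv\big(F_0,\ldots,F_{\ell-2},\,-F_\ell/F_{\ell-1}\big)=(0,\ldots,0,1/t).
\label{start}
\end{equation}

We have $\Phi(y_0,0)=0$. The Jacobian matrix there is block triangular, with diagonal blocks $c_\nu Dw_\nu(y_0)$ and $-c_\mu/c_\nu$. The numbers $|c_\mu|$ and $|c_\nu|$ lie between $1$ and $(2L)^{L^2}$. As in the proof of (i), the $F_j$ and their first two derivatives are at most $L^{O(L^2)}$ on the unit ball about $(y_0,0)$. In particular $|F_{\ell-1}|\geq\frac12$ on a ball of radius $L^{-O(L^2)}$. By (ii), the inverse function theorem applies to $\Phi$ with $M=L^{O(L^2)}$.

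There is therefore a power of two $t_1=L^{O(L^2)}$, depending only on $L$, such that (\ref{start}) has a continuous solution for $t\geq t_1$ which tends to $(y_0,0)$ as $t\to\infty$. It satisfies $|\sigma|\geq1/(2t|c_\mu|)$. Divide the $a$-th polynomial by $\sigma$ and reduce the basis to the form (\ref{cell}). The result is a branch of (\ref{path}). At $t=t_1$ these operations magnify errors by at most $2^{L^{O(1)}}$. So if $y_0$ is known, the point of this branch at $t_1$ becomes known in time $L^{O(1)}$.

As $t\to\infty$, the span of $p_1,\ldots,p_N$ tends to the span of the $q_b$ at $y_0$. That span determines $\nu$ and $y_0$, so different pairs $(\nu,y_0)$ give different branches. Since $\sum_\nu f_\nu=f_\mu$, every branch is obtained.

Now let $\tau$ be a tableau of shape $\mu$, and let $\tau'$ be $\tau$ without its entry $\ell$. We define $x_\tau(t)$ as the branch started from $y_0=x_{\tau'}$, and put $x_\tau=x_\tau(0)$. By induction on $\ell$ this is a bijection between tableaux and solutions.

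\step2
Let $J=\det Dw$. Changing one coordinate at a time, we can write
\[
w(y)-w(x)=G(y,x)\,(y-x).
\]
Since $w$ is affine in each single coordinate, the $k$-th column of $G$ is $\partial_kw$ evaluated at $(x_1,\ldots,x_k,y_{k+1},\ldots,y_\ell)$. The polynomial $\Delta=\det G$ is the classical Bezoutian \cite{bcrs}. It satisfies
\begin{equation}
\Delta(x,x)=J(x),\qquad\Delta(y,x)=0\quad\hbox{if } w(y)=w(x),\ y\neq x .
\label{bez}
\end{equation}

Now let $t$ be complex. The real values of $t$ are regular, so outside a finite set the solutions of (\ref{path}) form a covering with $f_\mu$ sheets. The product
\[
Z(t)=\prod_{w(x)=\phi_t}J(x)
\]
is single valued. By (i) it obeys $|Z(t)|\leq M(|t|)^{\ell f_\mu}$. It is therefore a polynomial of degree at most $CL^3f_\mu$, and by (ii) it is not zero.

Near a point $t_*$ the sheets split into cycles. A cycle of length $\kappa$ has the form $x=\xi(z)$, $t=t_*+z^\kappa$, with $\xi$ holomorphic at $0$. Let $\zeta=e^{2\pi i/\kappa}$. By (\ref{bez}), the function $\Delta(\xi(z'),\xi(z))$ vanishes on the $\kappa-1$ lines $z'=\zeta^jz$, $0<j<\kappa$. It is thus divisible by $\prod_j(z'-\zeta^jz)$. Setting $z'=z$ gives $J(\xi(z))=O(z^{\kappa-1})$. The $\kappa$ sheets of the cycle therefore contribute at least $\kappa-1$ to the order of $Z$ at $t_*$. Summing over all cycles with $\kappa\geq2$ at all points $t_*$, we obtain
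\begin{equation}
\sum\kappa\;\leq\;2\deg Z\;\leq\;2CL^3f_\mu .
\label{count}
\end{equation}
This bound is linear in $f_\mu$. A general matrix pencil of size $f_\mu$ has $f_\mu(f_\mu-1)$ branch points, and the efficiency of the Bethe equations comes from this difference.

As an illustration, take $\mu=(2,1)$ and $p_2=u-\lambda$. Then (\ref{path}) reduces to $12\lambda^2-8t\lambda-1=0$. As $t\to+\infty$ the rapidity $\lambda$ tends to $0$ or to $\infty$, according as the entry $3$ is in the first or second row. At $t=0$ it equals $\mp\sqrt3/6$. The branch points are $t_*=\pm i\sqrt3/2$.

From now on $M$ is the least power of two above $M(2t_1+1)$, and $\delta,\epsilon$ are given by (\ref{de}). Thus $\log M=O(L^4\log L)$. For $0\leq t\leq t_1$, let $\rho_\tau(t)$ be the smaller of $1+t$ and the radius of convergence of the Taylor series of $x_\tau$ at $t$. This function has Lipschitz constant $1$. The inverse function theorem gives $\rho_\tau\geq\epsilon$.

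Suppose that $\rho_\tau(t)<1+t$. Then the series has a singular point $t_*$ with $|t-t_*|=\rho_\tau(t)$. Inside the disc of convergence and near $t_*$, its sum agrees with one sheet of a cycle of length $\kappa\geq2$. For fixed $t$, two tableaux cannot reach the same sheet at $t_*$, since their series would then agree on the whole disc. So a cycle of length $\kappa$ is reached by at most $\kappa$ tableaux, and
\[
\sum_\tau\frac1{\rho_\tau(t)}\leq\frac{f_\mu}{1+t}+\sum_{{\rm cycles},\ \kappa\geq2}\frac{\kappa}{\max(|t-t_*|,\epsilon)} .
\]
The integral of $1/\max(|t-t_*|,\epsilon)$ over $[0,t_1]$ is at most $2+2\log(t_1/\epsilon)$. With (\ref{count}) we conclude that
\begin{equation}
\frac1{f_\mu}\sum_\tau\int_0^{t_1}\frac{dt}{\rho_\tau(t)}=O(L^7\log L).
\label{mean}
\end{equation}

\step3
We next show how to advance by a fixed fraction of $\rho=\rho_\tau(t)$ in polynomial time, without knowing $\rho$. Power series are used for step control in \cite{tvv}. In our case the Proposition provides an exact test for accepting a step.

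Suppose that $x_\tau(t)$ is known, with $0<t\leq t_1$, and write $x_\tau(t+z)=\sum_k\alpha_kz^k$. By (i) and Cauchy's inequality, $\|\alpha_k\|\leq M\rho^{-k}$. Define $K$ by $2^K=128M^5$. We compute a polynomial $X(z)=\sum_{k\leq K}X_kz^k$, with coefficients over $\mathbb Q(i)$, such that
\begin{equation}
\sum_{k\leq K}\|X_k-\alpha_k\|\,(1+t_1)^k\leq M2^{-K}.
\label{taylor}
\end{equation}
To do so, we evaluate the local inverse of $w$ at $z=0,-\eta,\ldots,-K\eta$ and interpolate. Hermite's contour formula on $|z|=\epsilon/2$ shows that, for $K\eta\leq\epsilon/4$, the resulting coefficients differ from the $\alpha_k$ by at most $\eta M^{O(K)}$. Errors in the values are magnified by at most $\eta^{-O(K)}$. A spacing $\eta=M^{-O(K)}$ and polynomially many bits therefore suffice.

Next we compute exactly the residual
\[
r(z)=w(X(z))-\phi_{t+z}=\sum_kr_kz^k .
\]
This requires one determinant of polynomials in two variables, which takes polynomial time. We accept a step length $h\leq t$ if
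\begin{equation}
\sum_k\|r_k\|'\,h^k\leq\epsilon/4 .
\label{test}
\end{equation}
Here $\|\cdot\|'$ uses $|{\rm Re}|+|{\rm Im}|$ in place of the modulus, so the test is rational and $\|\cdot\|\leq\|\cdot\|'\leq2\|\cdot\|$.

{\it An accepted step stays on the correct branch.} Put $g(z)=\|X(z)-x_\tau(t+z)\|$ for $-h\leq z\leq0$. This function is continuous, and $g(0)\leq\delta$ by (\ref{taylor}). Whenever $g(z)\leq\delta$, we may apply (\ref{inj}) around $x_\tau(t+z)$, and it gives $g(z)\leq2M\epsilon/4=\delta/4$. So $g$ never leaves $[0,\delta/4]$. After rounding $X(-h)$, we know $x_\tau(t-h)$.

{\it Every $h\leq\min(t,\rho/4)$ is accepted.} For complex $|z|\leq\rho/2$, the tail of the Taylor series is at most $M2^{-K}$. With (\ref{taylor}) this gives $\|X(z)-x_\tau(t+z)\|\leq2M2^{-K}$. By (i), $\|r(z)\|\leq2M^22^{-K}$ on the same disc. Cauchy's inequality then gives
\[
\sum_k\|r_k\|(\rho/4)^k\leq4M^22^{-K}=\epsilon/8,
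\]
which implies (\ref{test}).

The algorithm tries $h=\min(t,2^j)$ for all integers $j$ with $\epsilon/8\leq2^j\leq t_1$, and takes the largest accepted value. The parameter $t$ remains a multiple of $\epsilon/8$, so its length stays polynomial. Each step thus takes time and memory $L^{O(1)}$.

Every step except the last has $h\geq\rho/8$. On $[t-\rho/8,t]$ we have $\rho_\tau\leq9\rho/8$, so such a step contributes at least $1/9$ to the integral of $1/\rho_\tau$. The number of steps is therefore at most
\[
1+9\int_0^{t_1}\frac{dt}{\rho_\tau(t)} .
\]

For a tableau with $L$ boxes we run Step 1 and this procedure for $\ell=1,\ldots,L$, and then refine the result to $B$ bits. Let the tableau be uniformly distributed among those of its shape. Given the shape occupied by $1,\ldots,\ell$, the subtableau formed by these entries is uniform, because its number of extensions depends only on that shape. So (\ref{mean}) applies at every $\ell$, and the mean total number of steps is $O(L^8\log L)$. This proves (b). The energy follows from (\ref{D}) and (\ref{energy}).

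\step4
It remains to construct the states. Take $\ell=L$ and $\theta=0$, and let $S_L$ act on the graded chain. Run the recursions (\ref{fusion}) and (\ref{back}) with the operator $T_1$ in place of $\Lambda_1$. All divisions are by constants. We obtain commuting elements $\hat x_{a,k}$ of the group algebra, and on $V_\mu$ they satisfy $\hat x_{a,k}\psi_y=y_{a,k}\psi_y$ for every solution $y$. Let $e_\mu$ be the central idempotent of $V_\mu$, and put
\begin{equation}
\Pi_\tau=e_\mu\,\frac{\Delta(\hat x,x_\tau)}{J(x_\tau)} .
\label{proj}
\end{equation}
The denominator has modulus at least $M(0)^{-L}$ by (ii). By (\ref{bez}), $\Pi_\tau$ is the identity on $U_\mu\otimes\C\psi_{x_\tau}$ and is zero on all other multiplets. It is thus the orthogonal projector on that multiplet. The ordinary Bethe vector can vanish on a solution of the nested equations \cite{sch}, but (\ref{proj}) never vanishes and needs no regularization.

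Now fix $m$ and $n$. Call an operator {\it cheap} if it can be applied to a vector by polynomially many transpositions, additions of vectors, and multiplications by elements of $\mathbb Q(i)$ of polynomial length. In exact arithmetic each operation adds only polynomially many bits to the entries and to a common denominator. Applying a cheap operator therefore costs $(m+n)^L(L+B)^{O(1)}$.

The coefficients of $T_1$ are cheap by (\ref{Trec}). In (\ref{fusion}), each new vector is a linear combination of these coefficients applied to vectors already computed. So the operators replacing the $\Lambda_a$ are cheap. The same reasoning in (\ref{back}) shows that the $\hat x_{a,k}$ are cheap.

A determinant over a commutative ring is an entry of a product of polynomially many matrices of polynomial size, whose entries are constants or signed entries of the original matrix \cite{mav}. Hence a determinant of size at most $L$ with commuting cheap entries is cheap. We use this twice: first for the Wronskians that give the entries of $G$, working with vector-valued polynomials in $u$, and then for $\det G$. So $\Delta(\hat x,x')/J(x')$ is cheap for a rational approximation $x'$ of $x_\tau$.

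On $V_\mu$ this operator is diagonal in the orthonormal basis $\psi_y$. By (i) and the lower bound on $|J|$, it differs there from $\Pi_\tau$ by at most $2^{L^{O(1)}}\|x'-x_\tau\|$ once $x'$ has polynomially many correct bits.

The idempotent $e_\mu$ is cheap as well. Let $Y_k=\sum_{j<k}P_{jk}$ be the Jucys--Murphy element. For a diagram $\nu$ with $k$ boxes,
\[
e_\nu=\sum_{\nu'}\Big(\prod_{|c|<k,\ c\neq c(\nu/\nu')}\frac{Y_k-c}{c(\nu/\nu')-c}\Big)e_{\nu'} .
\]
Here $\nu'$ runs over the diagrams obtained by removing one box, $c(\nu/\nu')$ is the content of that box, and $c$ is an integer. A diagram with $\mu_{m+1}\leq n$ has at most $(L+1)^{m+n}$ subdiagrams, so this recursion has polynomial length.

To find a basis of the multiplet, apply $\Pi_\tau$ to a vector $v$ of independent random signs, and subtract the components along the basis vectors already found. Keep and normalize the result if its norm is at least $\frac12$. For a unit vector $\psi$ in the remaining subspace, $|\langle\psi,v\rangle|^2$ has mean $1$ and second moment at most $3$. By the Paley--Zygmund inequality it exceeds $\frac12$ with probability at least $\frac1{12}$. Each basis vector therefore takes $O(1)$ trials on average. There are $\dim U_\mu=L^{O(1)}$ of them, and each magnifies earlier errors by at most $2^{O(L)}$. Polynomial precision is again sufficient.

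Finally, the $\psi_{x_\tau}$ form a basis of each $V_\mu$, so the projectors sum to the identity. This proves (c). For the extended Hubbard model it reads
\begin{equation}
\sum_{\mu_3\leq2}\ \sum_\tau\Pi_\tau=1,\qquad\sum_{\mu_3\leq2}\ \sum_\tau{\rm rank}\,\Pi_\tau=4^L ,
\end{equation}
where each term can be computed from its tableau at the cost stated in the Theorem.

\end{document}
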